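\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Po}{\mathcal P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DS}{\operatorname{DS}}

\begin{document}

\title[Cohomology of integer weight $\q(n)$-modules]
{Cohomology of integer weight modules over queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
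We compute the relative cohomology of the queer Lie superalgebra $\q(n)$ with coefficients in every finite-dimensional irreducible module. When non-zero, it is a Cohen--Macaulay module over the cohomology ring, and we give a closed formula for its Poincar\'e series. We also solve the Borel--Weil--Bott problem for dominant integer weights: the composition multiplicities of the individual cohomology groups on the flag supervariety are given by a product formula. This yields a necessary and sufficient condition for Kempf vanishing.
\end{abstract}

\maketitle

\section{Introduction}

The characters of the finite-dimensional irreducible modules $L(\la)$ over the queer Lie superalgebra $\g=\q(n)$ were determined by Penkov and Serganova \cite{PS}. For integer weights, Brundan \cite{Br} found a closed formula for the multiplicity of $L(\mu)$ in the Euler characteristic $E(\la)$. These results concern the Grothendieck group, and they leave open two basic cohomological problems.

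The first is to compute $H^\bullet(\g,\g_{\bar0};L(\la))=\Ext^\bullet(\C,L(\la))$. For trivial coefficients this is a polynomial ring $R$ with generators in degrees $1,\ldots,n$ \cite{BKN}; see \cite{FL} for absolute cohomology. The blocks have been described for $n=2$ in \cite{MM} and for $n=3$ in \cite{GrS}, and Gorelik \cite{Go} obtained $\Ext^1$ for most weights in any rank. As far as we know, no formula has been available for general $n$, $\la$ and degree.

The second is to compute the individual cohomology groups whose alternating sum is $E(\la)$. They are known for typical weights \cite{Pe}, for the zero weight \cite{GGNW}, and for sufficiently large weights \cite{GN}. The algorithm of \cite{PS} gives the cohomology for a maximal parabolic subgroup. The passage from there to the flag supervariety involves spectral sequences, of which only the Euler characteristic has been computed.

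In this paper we solve the first problem completely, and the second for all dominant integer weights. Cheng and Kwon \cite{CK} showed that the weights without zero entries can be split off from Brundan's theory. What is split off is, after a shift of the entries, the theory of half-integer weights, and it obeys the combinatorics of $\mf{gl}(p|q)$ (see also \cite{BD2}). We carry out a similar separation inside each weight. The pairs of entries $a,-a$ are recorded by caps, which follow the rules of $\mf{gl}(p|q)$. The zero entries are recorded by lines, which we remove one at a time, shifting the other entries towards zero. All the phenomena special to integer weights occur at the lines, where they can be calculated exactly.

To be more precise, suppose that $\la$ consists of $z$ zeros and the entries $\pm a_1,\ldots,\pm a_k$, where $0<a_1<\cdots<a_k$. We prove that $H^\bullet(\g,\g_{\bar0};L(\la))$ is a Cohen--Macaulay $R$-module of dimension $n-k$, concentrated in one parity. Its Poincar\'e series is an explicit sum of $2^k$ products divided by a hook product (Theorem \ref{thm:coh}). For all other weights the cohomology vanishes. More generally, we obtain all extension groups from an irreducible polynomial module to an arbitrary irreducible integer weight module (Corollary \ref{cor:ext}). For the second problem, we show that the graded multiplicity of $L(\mu)$ is either zero or a product of factors $1+u^{z+2i-1-a_i}$, together with a Gaussian factorial in the case of the full flag supervariety (Theorem \ref{thm:BWB}). In particular, the higher cohomology on the latter vanishes exactly when $z\le1$ and $a_i\ge z+2i-1$ for all $i$ (Corollary \ref{cor:Kempf}). We do not compute $\Ext^\bullet$ between two arbitrary irreducible modules, and we treat only those non-dominant bundles described in Remark \ref{rem:nondom}.

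Several of our tools are borrowed. The diagrams are essentially those of \cite{Go,GSh}. Reduction to typical weights by translation functors follows \cite{Br,GS2}, and the use of wall-crossing modules to compute extensions goes back to Vogan \cite{Vo}. In Vogan's setting the middle layer of a wall-crossing module is semisimple. Here it is not, and we control the connecting homomorphisms by depth and dimension instead.

The paper is organized as follows. Section 2 fixes notation and recalls geometric induction. In Section 3 we deduce the action of translation functors from Brundan's theorem. Section 4 contains the Borel--Weil--Bott theorem. In Section 5 we determine the structure of the wall-crossing modules, and in Section 6 we reduce the rank and bound the dimension of the cohomology. The cohomology of the irreducible modules is computed in Section 7.

\vspace{.2cm}\noindent{\bf Notation.} The ground field is $\C$, and $\Pi$ is the parity change functor. We write $M\approx N$ if $M\cong N$ or $M\cong\Pi N$. Multiplicities and classes in Grothendieck groups ignore parity, and $\Hom$ and $\Ext$ include both parities. We put $[m]=(u^m-u^{-m})/(u-u^{-1})$ for $m>0$, and $[m]=0$ for $m\le0$.

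\section{Preliminaries}

Let $e_{ij},\ov e_{ij}$ be the usual even and odd basis elements of $\g=\q(n)$, and put $h_i=e_{ii}$, $\ov h_i=\ov e_{ii}$. Let $\mf h\subset\mf b$ be the standard Cartan and Borel subalgebras, and let $V$ be the natural module. We work with finite-dimensional integer weight modules, that is, with representations of the supergroup $Q(n)$.

Let $\Lambda^+$ be the set of weakly decreasing $\la\in\Z^n$ with no repeated non-zero entry. For $\la\in\Z^n$, let $z(\la)$ be the number of zero entries and put $\ell(\la)=n-z(\la)$. The irreducible $\mf h$-module $W_\la$ of weight $\la$ has dimension $2^{\lceil\ell(\la)/2\rceil}$. The irreducible $\g$-modules are, up to parity, the $L(\la)$ with $\la\in\Lambda^+$. The number $c_\la=\dim\End L(\la)$ is $1$ if $\ell(\la)$ is even. It is $2$ if $\ell(\la)$ is odd, and then $L(\la)$ has an odd involution $J$, unique up to sign. The {\em core} of $\la$ is what remains after deleting the zeros and all pairs $a,-a$. Two weights have the same central character if and only if they have the same core \cite{Sv}.

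The relative cohomology $H(M)=H^\bullet(\g,\g_{\bar0};M)$ is computed by the complex $C(M)$ of $GL_n$-equivariant polynomial maps $\varphi:\g_{\bar1}\to M$, with differential $(d\varphi)(x)=x\,\varphi(x)$. We have $\Ext^\bullet(M,N)=H(\Hom_\C(M,N))$, and this is a finitely generated graded module over
\[
R=R_n=H(\C)=\C[\sigma_1,\ldots,\sigma_n],
\]
where $\sigma_i(x)$ is the $i$th elementary symmetric function of the eigenvalues of $x$ \cite{BKN}. By the {\em parity} of a cochain we mean the parity of its values. Thus $R$ is even, and connecting homomorphisms are odd and of degree one. We put $\Po(M)=\sum_i\dim H^i(M)u^i$ and $\Po_\la=\Po(L(\la))$.

Let $\mf p\supseteq\mf b$ be a parabolic subalgebra with Levi subalgebra $\mf l$ and supergroup $P$. For a $P$-module $X$ with associated bundle $\mathcal X$, let $\Gamma(X)=\Gamma^{\mf p}(X)$ be the complex dual to $R\Gamma(Q(n)/P,\mathcal X^*)$. Its homology groups $\Gamma_i(X)$ are the values of the derived dual Zuckerman functors on the induced module. We use the following facts; see \cite{PS}, \cite{GS1}, and \cite[Section 4 and Proposition 5.1]{CK}.
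\begin{itemize}
\item[(G1)] We have $\Ext_\g^\bullet(\Gamma(X),M)=\Ext_P^\bullet(X,M)$, and $\Gamma(M\otimes X)=M\otimes\Gamma(X)$ naturally in bounded complexes $M$ of $\g$-modules. In particular $\Gamma$ is $R$-linear. It is also transitive along chains of parabolic subalgebras.
\item[(G2)] If $X$ is an irreducible $\mf l$-module of highest weight $\la$, then every $\Gamma_i(X)$ has the central character of $\la$.
\item[(G3)] If moreover $\la\in\Lambda^+$ and $\mf l$ contains all roots $\ep_i-\ep_j$ with $\la_i+\la_j=0$, then $\Gamma(X)\approx L(\la)$, concentrated in degree $0$.
\end{itemize}
If the center of $\mf l_{\bar0}$ acts by the same character on two $\mf l$-modules, then their $\Ext$-groups over $P$ and over $\mf l$ agree, by comparison of weights.

For $\la\in\Lambda^+$, let $\mf p(\la)$ be the parabolic subalgebra whose Levi subalgebra has a factor $\q(z(\la))$ for the zero entries and a factor $\q(1)$ for each other entry. Letting $\q(z(\la))$ act trivially on $W_\la$, we put
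\[
\Gamma(\la)=\Gamma^{\mf p(\la)}(W_\la),\qquad [E(\la)]=\sum_i(-1)^i[\Gamma_i(\la)].
\]

\begin{lem}[cf.~\cite{PS,GGNW}]\label{lem:O}
Let $b_j$ be the $2j$th Betti number of the flag variety underlying $Q(n)/P$. Then $\Gamma(\C)\cong\bigoplus_j(\Pi^j\C)^{\oplus b_j}[j]$ in the derived category.
\end{lem}

\begin{proof}
The structure sheaf is filtered by the sheaves $\Pi^j\Omega^j$ on the underlying variety, and $\Omega^j$ has cohomology only in degree $j$, of dimension $b_j$. The differentials of the spectral sequence are even, so they vanish. Hence $\Gamma_j(\C)$ has dimension $b_j$ and parity $j$, and is a trivial module. The obstructions to splitting are even morphisms $\C\to\Pi^r\C[r+1]$. These vanish because $R$ is even.
\end{proof}

\section{Diagrams and translation functors}

The diagram of $\la\in\Lambda^+$ has at the position $a=1,2,\ldots$ a cross $\times$ if both $a$ and $-a$ are entries of $\la$, the symbol $>$ if only $a$ is, the symbol $<$ if only $-a$ is, and $\circ$ otherwise. We call $>$ and $<$ core symbols. Deleting their positions gives the diagram of a weight $\ov\la$ with empty core and with $z(\ov\la)=z(\la)$. Let $k(\la)$ be the number of crosses.

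Going from right to left, join each cross by a {\em cap} to the nearest unused $\circ$ on its right. Of the remaining $\circ$'s, the first $z(\la)$ are called {\em lines} and the others {\em rays}. We draw both vertically, so that nothing intersects. We call $s\ge1$ a {\em descent} of $\la$ if $(s,s+1)$ is a cap, and we call $0$ a descent if the position $1$ is a line. For a descent $s$, let $\la^s$ be obtained by replacing one entry $s$ by $s+1$. If $n\ge1$, every weight with empty core has a descent.

Let $v_\mu=\sum_\la[E(\la):L(\mu)]\,\la$, a formal sum of diagrams with the core of $\mu$. The Main Theorem of \cite{Br} states that $v_\mu$ is the tensor product, over the non-core positions, of
\begin{equation}\label{eq:Br}
\begin{cases}
\times\circ+\circ\,\times&\text{for each cap of $\mu$},\\
\circ+2\times&\text{for each line with an odd number of lines to its right},\\
\circ&\text{for each other line and each ray}.
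\end{cases}
\end{equation}

For $s\ge0$, let $F_s$ be the summand of $V\otimes-$ that changes the central character in the same way as replacing an entry $s$ by $s+1$. Let $G_s$ be the biadjoint summand of $V^*\otimes-$. The character of $E(\la)$ is $2^{\lceil\ell(\la)/2\rceil}$ times the Hall--Littlewood polynomial at $t=-1$. So the Pieri rule \cite[III (3.2)]{Mac} gives
\begin{equation}\label{eq:Pieri}
F_s[E(\la)]=\sum_\kappa2^{1+\lceil\ell(\la)/2\rceil-\lceil\ell(\kappa)/2\rceil}[E(\kappa)].
\end{equation}
Here $\kappa\in\Lambda^+$ is obtained from $\la$ by a replacement $s\to s+1$ or $-s-1\to-s$, and the replacement $-1\to0$ is omitted if $z(\la)$ is odd. The formula for $G_s$ follows by changing the signs of all entries.

\begin{lem}[cf.~\cite{HKS,BD1}]\label{lem:half}
For $s\ge1$ there are decompositions $F_s\cong\ov F_s\oplus\Pi\ov F_s$ and $G_s\cong\ov G_s\oplus\Pi\ov G_s$, with $\ov G_s$ right adjoint to $\ov F_s$.
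\end{lem}

\begin{proof}
The tensor $\Omega=\sum_{i,j}(e_{ij}\otimes\ov e_{ji}-\ov e_{ij}\otimes e_{ji})$ is an odd natural endomorphism of $V\otimes-$ which anticommutes with the involution $J$ of $V$. Consider the highest weight filtration of $V\otimes L(\la)$. On the generators of the layer of weight $\la+\ep_i$, the terms of $\Omega$ indexed by $(j,i)$ with $j<i$ cancel in pairs. So $\Omega$ acts there as $h_i\otimes\ov h_i-\ov h_i\otimes h_i$, whose square is $\la_i(\la_i+1)$. Hence $\Omega^2$ has the single eigenvalue $s(s+1)\ne0$ on $F_s$. The even operator $J\Omega$ therefore has two generalized eigenspaces on $F_s$, and $J$ interchanges them. Taking adjoints decomposes $G_s$.
\end{proof}

Suppose an exact functor sends $[E(\la)]$ to $\sum_\kappa\theta_{\la\kappa}[E(\kappa)]$, and let $\theta$ be the operator $\kappa\mapsto\sum_\la\theta_{\la\kappa}\la$. Comparing the two bases, we see that
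\begin{equation}\label{eq:transpose}
\text{the multiplicity of $L(\mu)$ in the image of $L(\la)$ is the coefficient of $v_\la$ in $\theta v_\mu$.}
\end{equation}

\begin{prop}\label{prop:simple}
Let $\la\in\Lambda^+$.
\begin{itemize}
\item[(1)] Suppose that the position $s\ge1$ carries $>$ and $s+1$ carries no core symbol. Let $\la'$ be obtained by exchanging these two positions. Then $\ov F_sL(\la)\approx L(\la')$ and $\ov G_sL(\la')\approx L(\la)$. The same holds for $<$, with $F$ and $G$ interchanged.
\item[(2)] Suppose that $s\ge1$ and neither $s$ nor $s+1$ carries a core symbol. Then $\ov F_sL(\la)\approx L(\la^s)$ if $s$ is a descent, and $F_sL(\la)=0$ otherwise.
\item[(3)] Suppose that $1$ carries no core symbol. Then $[F_0L(\la)]=c_\la[L(\la^0)]$ if $0$ is a descent, and $F_0L(\la)=0$ otherwise.
\end{itemize}
\end{prop}

\begin{proof}
We read off $\theta$ from \eqref{eq:Pieri}. In (1) it is twice the exchange of the two positions. In (2) it replaces $<\,>$ by $2(\times\circ+\circ\,\times)$. In (3) it replaces $>$ by $c_\la(\circ+2\times)$ if $z(\la)$ is even, and by $c_\la\circ$ otherwise. By \eqref{eq:Br}, it sends $v_{\la'}$ or $v_{\la^s}$ to the corresponding multiple of $v_\la$. Every weight with the target core has the form $\la'$ or $\la^s$. Now apply \eqref{eq:transpose} and Lemma \ref{lem:half}.
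\end{proof}

\section{The Borel--Weil--Bott theorem}

Let $D$ be the two-dimensional $\q(1)$-module on which $h_1=0$ and $\ov h_1\ne0$.

\begin{lem}\label{lem:D}
Let $\mf p\subseteq\q(m)$ have Levi subalgebra $\q(m-1)\times\q(1)$, and let $\q(m-1)$ act trivially on $D$. Up to the parities of the trivial modules, there is a triangle $\C[m-1]\to\Gamma(D)\to\C\to\C[m]$.
\end{lem}

\begin{proof}
This is clear for $m=1$. In general, $\Ext_P^\bullet(\C,\C)=R_{m-1}[t]$, where $t$ is the class of the extension $D$. By (G1) and Lemma \ref{lem:O},
\[
\bigoplus_j\Gamma_j(\C)^*\cong R_{m-1}[t]\otimes_{R_m}\C=\C[t]/(t^m).
\]
The connecting maps in the long exact sequence of $D$ are dual to multiplication by $t$. So $\Gamma(D)$ has homology only in degrees $0$ and $m-1$, and it is one-dimensional in each.
\end{proof}

\begin{prop}\label{prop:translate}
Let $\la\in\Lambda^+$ and $z=z(\la)$.
\begin{itemize}
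\item[(1)] Let $s\ge1$, and suppose that the positions $s,s+1$ carry at most one core symbol. Then \eqref{eq:Pieri} has at most one term. If it is indexed by $\kappa$, then $[F_s\Gamma_i(\la)]=2[\Gamma_i(\kappa)]$. If there is no term, then $F_s\Gamma_i(\la)=0$. The same holds for $G_s$.
\item[(2)] Suppose that $1$ carries $\circ$. If $z=0$, then $F_0\Gamma_i(\la)=0$. Otherwise $[F_0\Gamma_i(\la)]=c_\la[\Gamma_i(\kappa)]$, where $\kappa$ is obtained by replacing a $0$ by $1$.
\item[(3)] Suppose that $1$ carries $\times$, and let $\kappa$ be obtained by replacing $-1$ by $0$. Then $[F_0\Gamma_i(\la)]=c_\la([\Gamma_i(\kappa)]+[\Gamma_{i-z}(\kappa)])$.
\end{itemize}
\end{prop}

\begin{proof}
We have $V\otimes\Gamma(\la)=\Gamma(V\otimes W_\la)$. As a $\mf p(\la)$-module, $V$ is filtered by the natural modules of the factors of the Levi subalgebra. By (G3), the natural module of $\q(z)$ is $\Gamma(W_{\ep_1})$ for the Levi subalgebra $\q(1)\times\q(z-1)$. So by transitivity each layer contributes $\Gamma(X)$ for a module $X$ with a single weight $\la+\ep_j$. By (G2), only the layers with $\la_j\in\{s,-s-1\}$ contribute to $F_s$.

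If $\la+\ep_j$ has two equal non-zero entries $a$, they are adjacent. Then $\Gamma(X)=0$ by transitivity and (G2), because $\q(2)$ has no finite-dimensional module with the central character of $(a,a)$. In each of (1)--(3), at most one layer is left. Let $\kappa$ be its weight. In (1) and (2), $X$ is a direct sum of copies of $W_\kappa$ up to parity, and comparing dimensions gives $2$ and $c_\la$ copies, respectively. The argument for $G_s$ is symmetric.

In (3), we have $X=\C^{1|1}\otimes W_\la$ with $\la_j=-1$. The element $\ov h_j$ has square zero on $X$. Its anticommutator with $\ov h_j\otimes1$ is $2$, so $X$ is free over $\C[\ov h_j]/(\ov h_j^2)$. Therefore $X$ is a direct sum of $c_\la$ copies of $D\boxtimes W_\kappa$, up to parity. By transitivity and Lemma \ref{lem:D} for $m=z+1$, each copy gives a triangle
\[
\Gamma(\kappa)[z]\longrightarrow\Gamma(D\boxtimes W_\kappa)\longrightarrow\Gamma(\kappa)\xrightarrow{\ \Gamma(r\otimes1)\ }\Gamma(\kappa)[z+1],
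\]
up to parities, where $r\in R_{z+1}$ has degree $z+1$.

A $\q(1)$-module of non-zero weight is projective. Hence $\sigma_i\in R_n$ acts on $W_\kappa$ in the same way as $\sigma_i\in R_{z+1}$, for $i\le z+1$. By (G1), the last map of the triangle is thus the action of an element of $R_n$ of positive degree. Such an element is zero in the derived category of vector spaces, so it acts as zero on the homology of every complex. The long exact sequence therefore breaks into short ones, which proves (3).
\end{proof}

For $\la\in\Lambda^+$, let $a_1<\cdots<a_k$ be the positions of the crosses of $\ov\la$, and put
\[
d_i=z(\la)+2i-1-a_i .
\]
We say that $\la$ is {\em adapted} to $\mu$ if they have the same core, every cap of $\mu$ has a cross of $\la$ at exactly one of its ends, and all other crosses of $\la$ lie on lines of $\mu$. In this case, let $I$ be the set of $i$ such that the $i$th cross of $\la$ lies on a line of $\mu$. Note that $z(\mu)=z(\la)+2|I|$.

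\begin{thm}\label{thm:BWB}
For $\la,\mu\in\Lambda^+$, put $K_{\la\mu}=\sum_i[\Gamma_i(\la):L(\mu)]u^i$. If $\la$ is adapted to $\mu$ and $d_i\ge0$ for all $i\in I$, then
\[
K_{\la\mu}=\prod_{i\in I}(1+u^{d_i}).
\]
Otherwise $K_{\la\mu}=0$. On the full flag supervariety we have
\[
\sum_i[\Gamma^{\mf b}_i(W_\la):L(\mu)]u^i=K_{\la\mu}\prod_{j=1}^{z(\la)}\frac{1-u^j}{1-u}.
\]
\end{thm}

\begin{proof}
The last formula follows from transitivity and Lemma \ref{lem:O} for $\q(z(\la))$. For the first, we may assume by (G2) that the cores agree. We use induction on $2k(\mu)+z(\mu)$. If this is zero, then $\la=\mu$ and (G3) applies.

By Propositions \ref{prop:simple}(1) and \ref{prop:translate}(1), moving a core symbol one step to the right does not change $K_{\la\mu}$. It does not change the asserted value either. So we may assume that all core symbols lie to the right of the crosses of $\la$ and of the caps and lines of $\mu$. Then $\mu$ has a descent $s$. By Proposition \ref{prop:simple}, for a module $M$ with this central character, $[F_sM:L(\mu^s)]$ equals $2[M:L(\mu)]$ if $s\ge1$, and $c_\mu[M:L(\mu)]$ if $s=0$. Moreover $c_\mu=c_\la$. We apply this to $M=\Gamma_i(\la)$, with $\kappa$ as in Proposition \ref{prop:translate}.

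Let $s\ge1$. Then $K_{\la\mu}=K_{\kappa\mu^s}$ if $\la$ has exactly one cross at $s,s+1$, and $K_{\la\mu}=0$ otherwise. In the first case, a cross to the right of the cap has its index lowered by $1$ and its position in $\ov\la$ lowered by $2$. So the numbers $d_i$ of the remaining crosses are unchanged, and induction applies.

Let $s=0$. If $1$ is a cross of $\la$, then $d_1=z(\la)$ and $K_{\la\mu}=(1+u^{d_1})K_{\kappa\mu^0}$. If it is not and $z(\la)>0$, then $K_{\la\mu}=K_{\kappa\mu^0}$. In both cases the numbers $d_i$ of the remaining crosses are again unchanged. Finally, suppose that $1$ is not a cross and $z(\la)=0$, so that $K_{\la\mu}=0$. If $\la$ is adapted to $\mu$, then $I\ne\emptyset$. For $i=\min I$, the $i$th cross is preceded by $i-1$ caps and some number $m\ge1$ of lines of $\mu$. Hence $d_i=-m<0$, as required.
\end{proof}

At $u=-1$ the theorem returns \eqref{eq:Br}. If $z(\mu)=0$, then $K_{\la\mu}$ is constant. So the truncation used in \cite{CK} discards all of the higher cohomology.

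\begin{cor}\label{cor:Kempf}
We have $\Gamma_i(\la)=0$ for all $i>0$ if and only if $d_j\le0$ for all $j$. We have $\Gamma_i^{\mf b}(W_\la)=0$ for all $i>0$ if and only if, in addition, $z(\la)\le1$.
\end{cor}

\begin{proof}
We only need to show that $d_j>0$ forces higher cohomology, and we may ignore core symbols. Consider the path that starts at height $z(\la)$, goes up at each cross of $\la$, and goes down at each $\circ$. Then $d_i$ is its height just before the $i$th cross. Let $b>a_j$ be the first position at which the path reaches height $0$. Among the positions up to $b$, join the steps of each excursion below $0$ by non-intersecting caps, and make all other steps lines. To the right of $b$, draw the caps of the crosses by the usual rule. This is the diagram of a weight $\mu$ to which $\la$ is adapted, with $j\in I$ and $d_i\ge0$ for $i\in I$. So $K_{\la\mu}$ is not constant.
\end{proof}

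For example, $\la=(2,1,-1,-2)$ is regular dominant, but $K_{\la0}=2(1+u)$.

\begin{rem}\label{rem:nondom}
Let $\nu$ be a rearrangement of $\la\in\Lambda^+$ in which $a$ precedes $-a$ for every cross $a$. Then $\Gamma_i^{\mf b}(W_\nu)\approx\Gamma^{\mf b}_{i-l}(W_\la)$, where $l$ is the number of pairs $p<q$ with $\nu_p<\nu_q$. This is Penkov's reflection argument \cite{Pe}. For $\q(2)$ and $a>b$ with $a+b\ne0$, the weights $(a,b)$ and $(b,a)$ give $L(a,b)$ in degrees $0$ and $1$, respectively, and one applies transitivity. So Theorem \ref{thm:BWB} covers these weights too.
\end{rem}

\section{Wall-crossing modules}

In this section $\la$ has empty core and $k$ crosses, and $s$ is a descent of $\la$.

Suppose first that $s\ge1$. Consider another cap, line or ray bounding the region just above the cap $(s,s+1)$. Its ends and the points $s,s+1$ can be reconnected in exactly one other non-intersecting way. This gives a weight with $k$ crosses, and we let $S_s(\la)$ be the set of all weights so obtained. It is not empty. We call the cap $(s,s+1)$ {\em exposed} if it lies under no other cap and has no ray on its left. In that case, let $\nu$ be obtained by replacing the entries $\pm s$ by zeros. Its diagram has lines at $s$ and $s+1$, and is otherwise that of $\la$.

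For $s=0$ we assume that $z(\la)\ge2$, and we let $\la^+$ be obtained by joining the first two lines of $\la$ into a cap.

\begin{lem}\label{lem:factors}
We have $[G_0L(\la^0)]=4[L(\la)]+2[L(\la^+)]$. For $s\ge1$ we have
\[
[G_sL(\la^s)]=4[L(\la)]+4[L(\nu)]+2\sum_{\mu\in S_s(\la)}[L(\mu)],
\]
where the term $L(\nu)$ is present only if the cap is exposed.
\end{lem}

\begin{proof}
We use \eqref{eq:transpose}. For $s\ge1$, the operator $\theta$ is twice the contraction of the positions $s,s+1$ by the symmetric form with $(\times,\circ)=1$ and $(\times,\times)=(\circ,\circ)=0$. Apply the contraction to \eqref{eq:Br}. A cap $(s,s+1)$ gives the scalar $2$. Two adjacent lines give $(\circ+2\times,\circ)=2$. A ray next to a ray or to the last line gives $0$. In all other cases one of $s,s+1$ is the end of a cap, and the contraction joins the two arcs with coefficient $1$. Each time, the remaining lines keep the parity of the number of lines to their right. This gives the second formula.

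For $s=0$, the operator $\theta$ evaluates the position $1$. It sends $\times$ to $2$, and it sends $\circ$ to $0$ for even $n$ and to $4$ for odd $n$. A line at $1$ therefore gives $4$, and a ray gives $0$. A cap $(1,b)$ gives twice the vector that \eqref{eq:Br} attaches to a first line at $b$.
\end{proof}

\begin{prop}\label{prop:T}
We have $G_sL(\la^s)=T\oplus\Pi T$, where $T=T_s(\la)$ has irreducible head and socle, both $\approx L(\la)$. Put $U_s(\la)=\operatorname{rad}T/\operatorname{soc}T$.
\begin{itemize}
\item[(1)] We have $U_0(\la)\approx L(\la^+)$.
\item[(2)] For $s\ge1$, the head and the socle of $T$ have the same parity.
\item[(3)] Let $s\ge1$. If the cap is not exposed, then $U_s(\la)$ is the direct sum of the $L(\mu)$, $\mu\in S_s(\la)$, each with some parity. If it is exposed, then $U_s(\la)$ has a three-step filtration with this direct sum in the middle and with both outer layers $\approx L(\nu)$.
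\end{itemize}
\end{prop}

\begin{proof}
For $s\ge1$ the decomposition is Lemma \ref{lem:half}. For $s=0$, the odd involutions of $V^*$ and $L(\la^0)$ anticommute on the tensor product, and we take the eigenspaces of their product. By adjunction and Proposition \ref{prop:simple}, the space $\Hom(G_sL(\la^s),L(\mu))$ has dimension $2$ if $\mu=\la$ and is zero otherwise. So $T$ has irreducible head, and likewise irreducible socle. Now (1) follows from Lemma \ref{lem:factors}.

Let $M^\tau$ be the dual of $M$, twisted by the automorphism $e_{ij}\mapsto-e_{ji}$, $\ov e_{ij}\mapsto\sqrt{-1}\,\ov e_{ji}$. This duality preserves characters and tensor products. Let $\mu$ have empty core and $m$ crosses. The product of the $2m$ elements $\ov h_i$ with $\mu_i\ne0$ acts on the even and odd parts of $W_\mu$ by opposite non-zero scalars. It is fixed by the antipode, and the automorphism multiplies it by $(-1)^m$. Hence $L(\mu)^\tau\cong\Pi^mL(\mu)$.

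Let $s\ge1$. The module $G_sL(\la^s)$ is isomorphic to its $\tau$-dual, so $T^\tau\cong\Pi^\delta T$ for some $\delta$. An element of $S_s(\la)$ has $k$ crosses and occurs exactly once in $T$, which forces $\delta\equiv k\pmod2$. Thus $T$ is self-dual for $\Pi^k\tau$. This duality fixes $L(\la)$, which proves (2). It also fixes each $L(\mu)$, and it interchanges $L(\nu)$ and $\Pi L(\nu)$.

It follows that $U_s(\la)$ is multiplicity-free when parity is taken into account. Its submodules are then the lower sets of a partial order on its composition factors, and the duality reverses this order. Being fixed, the $L(\mu)$ are pairwise incomparable. Suppose that the cap is exposed, and let $N,N'$ be the two other factors. If $L(\mu)<N$, then $N'<L(\mu)$. A factor below $N'$ would now give a cycle or make two of the $L(\mu)$ comparable, so $N'$ is minimal. The same applies with $N$ and $N'$ exchanged. If no $L(\mu)$ lies below either of them, one of them is again minimal. In all cases the other one is maximal by duality, and (3) follows.
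\end{proof}

\begin{lem}\label{lem:summand}
Suppose that $\la$ has caps $(b,c)$ and $(b+1,b+2)$. Let $\la'$ be obtained by replacing them with $(b,b+1)$ and $(b+2,c)$. Then $L(\la)$ is, up to parity, a direct summand of $U_b(\la')$.
\end{lem}

\begin{proof}
We have $\la\in S_b(\la')$, so we may assume that $(b,b+1)$ is exposed in $\la'$. The corresponding weight $\nu$ has lines at $b$ and $b+1$. Hence $F_{b+1}L(\nu)=0$, and so $\Ext^\bullet(T_{b+1}(\la),L(\nu))=0$. The cap $(b+1,b+2)$ is not exposed in $\la$, so $L(\nu)$ does not occur in $T_{b+1}(\la)$. Therefore $\Ext^1(L(\la),L(\nu))=0$, and the same holds in the other order by duality. In the partial order of the preceding proof, a covering pair gives a non-split extension. So $L(\la)$ is comparable to no other factor, and it splits off.
\end{proof}

\section{Reduction of the rank}

If $\la$ has non-empty core, let $\la^-$ be the weight of $\q(n-1)$ obtained by deleting the rightmost core position from its diagram. We regard $R_{n-1}$ as the quotient $R_n/(\sigma_n)$. Let $W$ be an irreducible $\q(1)$-module of non-zero weight. It is projective and $\End W=\C\oplus\C J$. So for $\mf l=\q(1)\times\q(n-1)$ the K\"unneth formula gives an $R_n$-linear isomorphism
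\begin{equation}\label{eq:Kunneth}
\Ext^\bullet_{\mf l}(W\boxtimes A,W\boxtimes B)\cong\End W\otimes\Ext^\bullet_{\q(n-1)}(A,B).
\end{equation}
The following is a version of the usual reduction of blocks (cf.~\cite{Se}).

\begin{prop}\label{prop:reduce}
Let $\kappa,\la$ have the same non-empty core. For a suitable $W$, there is an $R_n$-linear isomorphism $\Ext^\bullet_\g(L(\kappa),L(\la))\cong\Ext^\bullet_{\mf l}(N_\kappa,N_\la)$ induced by an exact functor, where $N_\kappa$ and $N_\la$ are irreducible summands of $W\boxtimes L(\kappa^-)$ and $W\boxtimes L(\la^-)$.
\end{prop}

\begin{proof}
In Proposition \ref{prop:simple}(1), the unit of the adjunction is a non-zero map between irreducible modules, hence an isomorphism. So these functors induce $R_n$-linear isomorphisms on $\Ext^\bullet$. We use them to move the rightmost core symbol to a position $a$ beyond all crosses of $\kappa$ and $\la$.

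Suppose this symbol is $>$, so that $\kappa_1=\la_1=a$. The $a$-eigenspaces of $h_1$ on $L(\kappa)$ and $L(\la)$ are the irreducible $\mf l$-modules $N_\kappa$ and $N_\la$. By (G3) and (G1), we have $\Ext^\bullet_\g(L(\kappa),L(\la))=\Ext^\bullet_P(N_\kappa,L(\la))$. All eigenvalues of $h_1$ on $L(\la)/N_\la$ are less than $a$, and those on the dual of the nilradical are negative. So this group is $\Ext^\bullet_{\mf l}(N_\kappa,N_\la)$, and the isomorphism is induced by taking the $a$-eigenspace. For the symbol $<$ we use $-h_n$ in place of $h_1$.
\end{proof}

\begin{cor}\label{cor:T0}
Let $\nu$ have empty core, a line at $1$, and $z(\nu)\ge2$. Put $\nu^*=(\nu^0)^-$. Then $H(T_0(\nu))\approx H(L(\nu^*))$ as graded $R_n$-modules.
\end{cor}

\begin{proof}
We have $H(G_0L(\nu^0))=\Ext^\bullet(V,L(\nu^0))$. By construction, $H(T_0(\nu))$ is an eigenspace for superconjugation by the odd involutions of $V$ and $L(\nu^0)$. Proposition \ref{prop:reduce} and \eqref{eq:Kunneth} identify this $\Ext$-group with $\End W\otimes H(L(\nu^*))$. The identification is induced by a functor, so both involutions become $\pm J$ on $W$. The two eigenspaces are therefore $1\otimes H(L(\nu^*))$ and $J\otimes H(L(\nu^*))$.
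\end{proof}

Note that $\nu^*$ is obtained from $\nu$ by deleting one zero and moving every non-zero entry one step towards zero.

For $t\in\C^n$, put $x_t=\sum t_i\ov h_i$, and let $\DS_tM$ be the cohomology of $x_t$ on the kernel of $x_t^2$ in $M$. Suppose $t$ has $m$ zero entries. Then $\DS_t$ is a tensor functor to $\q(m)$-modules, it sends $V$ to the natural module, and it preserves cores \cite[Section 3]{GSh}. So it commutes with each $F_s$.

\begin{prop}\label{prop:dim}
If $\la$ has empty core, then $\dim_RH(L(\la))\le n-k(\la)$.
\end{prop}

\begin{proof}
Put $\mathcal X(M)=\{t\mid\DS_tM\ne0\}$. We first check that this is the zero set in $\C^n$ of the annihilator of $\Ext^\bullet(M,M)$ (cf.~\cite{BKN,GGNW}). If $f\cdot1_M=d\eta$ with $f\in R$ and $f(x_t)\ne0$, then $\eta(x_t)/f(x_t)$ is a contracting homotopy, so $\DS_tM=0$.

Conversely, suppose $\DS_tM=0$. Then $\DS_t\End_\C M=0$. The centralizer $Z$ of $x_t$ in $GL_n$ is reductive, so $1_M=[x_t,\eta_0]$ for some odd $Z$-invariant $\eta_0$. The orbit of $x_t$ is closed, so $\eta_0=\eta(x_t)$ for some odd $\eta\in C(\End_\C M)$. Then $f=\det(d\eta)$ lies in $R$, and $f(x_t)=1$. By the Cayley--Hamilton theorem, $f\cdot1_M$ is the product of $d\eta$ and a cocycle, hence a coboundary. Thus $\mathcal X(M)$ is a closed cone of dimension $\dim_R\Ext^\bullet(M,M)$, which is at least $\dim_RH(M)$.

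We now show, by induction on $n$, that $\dim\mathcal X(L(\la))\le k(\la)+z(\la)$ for all $\la\in\Lambda^+$. If the core is non-empty, this follows from Proposition \ref{prop:reduce} and \eqref{eq:Kunneth}. Let the core be empty, and suppose that $t\in\mathcal X(L(\la))$ has a zero entry. Then $\DS_tL(\la)$ is a non-zero $\q(m)$-module with $m\ge1$ and with empty core. Each of its composition factors has a descent, so $\DS_tF_sL(\la)\ne0$ for some $s$. By Proposition \ref{prop:simple},
\[
\mathcal X(L(\la))\cap\{\sigma_n=0\}\subseteq\bigcup_s\mathcal X(L(\la^s)),
\]
where $s$ runs over the descents of $\la$. Each $\la^s$ has non-empty core and a value of $k+z$ smaller by one. Intersecting a cone with $\{\sigma_n=0\}$ lowers its dimension by at most one, so the bound follows. For empty core we have $k(\la)+z(\la)=n-k(\la)$.
\end{proof}

\section{Cohomology of irreducible modules}

We say that a module $M$ is {\em $d$-good} if $H(M)$ is concentrated in one parity and is either zero or Cohen--Macaulay of dimension $d$. Direct summands of $d$-good modules are $d$-good.

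\begin{lem}\label{lem:U}
Let $\la$ have empty core and a descent $s\ge1$. If $L(\la)$ is $d$-good, then so is $U=U_s(\la)$, and $\Po(U)=[2]\Po_\la$.
\end{lem}

\begin{proof}
Since $F_s\C=0$, we have $H(T)=0$ for $T=T_s(\la)$. Let $L$ be the head of $T$ and $K$ its radical. Then $H^i(K)\cong\Pi H^{i-1}(L)$. The socle of $T$ is also $L$ by Proposition \ref{prop:T}(2), so the map $H(L)\to H(K)$ vanishes by parity. We obtain exact sequences
\[
0\to H^{i-1}(L)\to H^i(U)\to H^{i+1}(L)\to0
\]
in which both maps are odd and $R$-linear. The lemma follows.
\end{proof}

\begin{lem}\label{lem:depth}
Let $Y_1\subset Y_2\subset Y$ be modules with $Y_1\approx Y/Y_2\approx L(\nu)$, and put $M=Y_2/Y_1$. Suppose that $L(\nu)$ is $(d+1)$-good, $Y$ is $d$-good, and $\dim_RH(M)\le d$. Then $M$ is $d$-good and
\[
\Po(M)=\Po(Y)+(u-1)\Po_\nu .
\]
\end{lem}

\begin{proof}
We may assume that $H(L(\nu))\ne0$. Being Cohen--Macaulay, it has no non-zero submodule of dimension at most $d$. So the maps $H(Y)\to H(Y/Y_2)$ and $H(M)\to H(Y_1)$ vanish, and we have exact sequences
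\begin{gather*}
0\to H^{\bullet-1}(Y/Y_2)\to H^\bullet(Y_2)\to H^\bullet(Y)\to0,\\
0\to H^\bullet(Y_1)\to H^\bullet(Y_2)\to H^\bullet(M)\to0 .
\end{gather*}
These give the formula for $\Po(M)$. The first shows that $H(Y_2)$ has depth at least $d$. The second then shows the same for $H(M)$, which is therefore zero or Cohen--Macaulay of dimension $d$.

Let $\alpha$ be the parity of $H(Y_1)$. The image of $H(Y/Y_2)$ in $H(Y_2)$ has parity $\alpha$, since otherwise $H(Y_1)$ would embed in $H(Y)$, which has smaller dimension. Also $H(Y)$ has parity $\alpha$. For otherwise $H^\bullet(Y_1)$ would embed in $H^{\bullet-1}(Y/Y_2)$, whose lowest non-zero degree is larger by one. So $H(Y_2)$ and $H(M)$ are concentrated in parity $\alpha$.
\end{proof}

Let $\la$ have empty core, $k$ caps, and $z=n-2k$ zeros. For a cap $C$, let $|C|$ be the number of caps under $C$, counting $C$ itself. For each cap, count the lines and rays to its left, and arrange these numbers as $x_1\le\cdots\le x_k$. Put
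\[
A_1(x,z)=[x+1],\qquad A_2(x,z)=(u-1)\sum_{i=0}^{z+1}[x+1-i].
\]

\begin{thm}\label{thm:coh}
Let $L(\la)$ be a finite-dimensional irreducible $\q(n)$-module. Then $H^\bullet(\g,\g_{\bar0};L(\la))\ne0$ if and only if $\la$ is an integer weight with empty core. In that case the cohomology is concentrated in one parity, and it is a Cohen--Macaulay $R$-module of dimension $n-k$. Its Poincar\'e series is
\begin{equation}\label{eq:main}
\Po_\la=\frac1{\prod_C[\,|C|\,]}\sum_{m\in\{1,2\}^k}
\frac{\prod_{i=1}^kA_{m_i}(x_i+M_{i-1},\,z+M_{i-1})}{(1-u)(1-u^2)\cdots(1-u^{z+M_k})},
\end{equation}
where $C$ runs over the caps of $\la$ and $M_i=m_1+\cdots+m_i$.
\end{thm}

\begin{proof}
Non-zero cohomology requires a zero weight space and trivial central character. So let $\la$ be an integer weight with empty core. We prove that $L(\la)$ is $(n-k)$-good and that \eqref{eq:main} holds, by induction on $k$ for all $n$ at once. For $k=0$ we have $H(\C)=R$. Let $k\ge1$.

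{\em Step 1.} Suppose that all caps of $\la$ have length one. Then $\la$ is determined by $(z;x_1,\ldots,x_k)$. Its first cap is $(a,a+1)$ with $a=x_1+1$. Let $\nu$ be obtained by replacing the entries $\pm a$ by zeros. For $1\le j\le a$, let $\nu_j$ be obtained from $\la$ by moving the first cap to $(j,j+1)$. Then $\nu_a=\la$ and $\nu_1=\nu^+$. The weights $\nu$ and $\nu^*$ have $k-1$ caps, all of length one, and correspond to
\[
(z+2;\,x_2+2,\ldots,x_k+2)\quad\text{and}\quad(z+1;\,x_2+1,\ldots,x_k+1).
\]
By induction and Corollary \ref{cor:T0}, $L(\nu)$ is $(n-k+1)$-good and $T_0(\nu)$ is $(n-k)$-good. By Propositions \ref{prop:T}(1) and \ref{prop:dim}, we may apply Lemma \ref{lem:depth} to $Y=T_0(\nu)$. It shows that $L(\nu_1)$ is $(n-k)$-good and
\begin{equation}\label{eq:start}
\Po_{\nu_1}=\Po_{\nu^*}+(u-1)\Po_\nu .
\end{equation}

Let $1\le j<a$, and suppose that $L(\nu_j)$ is $(n-k)$-good. By Lemma \ref{lem:U}, so is $U_j(\nu_j)$. We have $S_j(\nu_j)=\{\nu_{j-1},\nu_{j+1}\}$, where $\nu_0$ is to be omitted. The cap $(j,j+1)$ is exposed exactly when $j\le z+1$. If it is, we apply Lemma \ref{lem:depth} to $Y=U_j(\nu_j)$, using Propositions \ref{prop:T}(3) and \ref{prop:dim}. If it is not, $U_j(\nu_j)$ is semisimple. In both cases $L(\nu_{j+1})$ is $(n-k)$-good, and with $\Po_{\nu_0}=0$ we have
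\begin{equation}\label{eq:step}
\Po_{\nu_{j+1}}+\Po_{\nu_{j-1}}=[2]\Po_{\nu_j}+
\begin{cases}(u-1)\Po_\nu&\text{if }j\le z+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Solving \eqref{eq:start} and \eqref{eq:step} gives
\[
\Po_\la=A_1(x_1,z)\,\Po_{\nu^*}+A_2(x_1,z)\,\Po_\nu .
\]
By induction, this is \eqref{eq:main}.

{\em Step 2.} Suppose that $\la$ has a longer cap. Passing repeatedly to the first cap under it, we find caps $(b,c)$ and $(b+1,b+2)$. The weight $\la'$ of Lemma \ref{lem:summand} has smaller total length of caps. By induction on this length and Lemmas \ref{lem:summand} and \ref{lem:U}, the module $L(\la)$ is $(n-k)$-good.

Now let $(s,s+1)$ be a cap of $\la$ lying under another cap. Proposition \ref{prop:T}(3) and Lemma \ref{lem:U} give
\begin{equation}\label{eq:harmonic}
[2]\Po_\la=\sum_{\mu\in S_s(\la)}\Po_\mu .
\end{equation}
All these $\mu$ have the same $x_1,\ldots,x_k$ as $\la$. There are finitely many weights with given $x_1,\ldots,x_k$, and exactly one of them has all caps of length one. Choose one equation \eqref{eq:harmonic} for each of the others. The matrix of this linear system is $[2]$ times the identity minus an integer matrix, so it is invertible over $\mathbb Q(u)$. In view of Step 1, it suffices to check that $f(\la)=\prod_C[\,|C|\,]^{-1}$ satisfies \eqref{eq:harmonic}. (This function is a quantum analogue of the forest formula in \cite{HW}.)

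Let $C$ be the smallest cap above $(s,s+1)$. Suppose that there are $p$ caps under $C$ to the left of $s$, and $q$ to the right of $s+1$. Reconnecting with $C$ gives
\[
\frac{f(\mu)}{f(\la)}=\frac{[p+q+2]}{[p+1][q+1]} .
\]
Next, reconnect with a cap $C'$ directly under $C$, where $|C'|=\alpha$ and there are $\gamma$ caps between $C'$ and $(s,s+1)$. This gives
\[
\frac{f(\mu)}{f(\la)}=\frac{[\alpha]}{[\gamma+1][\alpha+\gamma+1]}
=\frac{[\gamma+2]}{[\gamma+1]}-\frac{[\alpha+\gamma+2]}{[\alpha+\gamma+1]} .
\]
These terms telescope on each side of $(s,s+1)$. The sum of all the ratios is therefore
\[
2\,[2]-\frac{[p+2]}{[p+1]}-\frac{[q+2]}{[q+1]}+\frac{[p+q+2]}{[p+1][q+1]}=[2],
\]
where we used $[p+q+2]=[p+2][q+1]-[p+1][q]$. This proves \eqref{eq:main}.

{\em Step 3.} It remains to see that $\Po_\la\ne0$. At $u=\infty$, the functions $A_1(x,z)$ and $A_2(x,z)$ have degrees $x$ and $x+1$. Changing $m_i$ from $1$ to $2$ raises the degree of the numerator in \eqref{eq:main} by $1+k-i\le k$, and that of the denominator by at least $z+k+1$. So the term $m=(1,\ldots,1)$ has strictly larger degree than all the others, and the sum is non-zero.
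\end{proof}

For example, for $\la=(a,0,\ldots,0,-a)$ the solution of \eqref{eq:start} and \eqref{eq:step} can be written as
\[
\Po_\la=\sum_{c=1}^{\min(a,\,n-1)}u^{a-c+1}\prod_{\substack{1\le j\le n\\ j\ne n-c}}\frac1{1-u^j}.
\]

\begin{cor}\label{cor:ext}
Let $\kappa,\la\in\Lambda^+$, and suppose that $\kappa$ has no crosses. This holds, for instance, if $L(\kappa)$ is a polynomial module. If the cores differ, then $\Ext^\bullet(L(\kappa),L(\la))=0$. Otherwise
\[
\sum_i\dim\Ext^i(L(\kappa),L(\la))\,u^i=c_\kappa\,\Po_{\ov\la},
\]
with $\Po_{\ov\la}$ given by \eqref{eq:main}.
\end{cor}

\begin{proof}
The module $W\boxtimes L(\kappa^-)$ is irreducible if $c_\kappa=2$, and is a sum of two irreducible modules if $c_\kappa=1$. The same holds for $\la$. By Proposition \ref{prop:reduce} and \eqref{eq:Kunneth}, the left-hand side divided by $c_\kappa$ is therefore unchanged when a core symbol is deleted. After all of them are deleted, $L(\kappa)$ becomes the trivial module and $\la$ becomes $\ov\la$.
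\end{proof}

\end{document}
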